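\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\ol}{\overline}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Proximal Causal Learning of the Entire\\[4pt]
Counterfactual Process: The Sharp Identified Set}

\bigskip
\textbf{Abstract}
\end{center}

\noindent When time-varying confounders are measured only through proxies, the proximal g-formula of Tchetgen Tchetgen, Ying, Cui, Shi and Miao recovers the mean outcome under a fixed treatment sequence, provided that certain bridge equations can be solved. It is silent when they cannot, and it does not cover strategies that respond to the proxies or to the treatment a physician would have chosen. We determine what the longitudinal proximal model implies about the joint law, under each treatment sequence, of the outcome, the covariates, both kinds of proxies and the natural treatment values. The closure of the identified set is a convex set given by explicit linear constraints, and no bridge function is assumed to exist. This holds for any length of follow-up, for continuous treatment proxies and categorical measured confounders, under regularity conditions and a finite rank condition. The rank condition is automatic if the outcome and its proxies are categorical, or if the true hidden confounder is. Sharp bounds follow for every treatment strategy. They coincide exactly when an extended system of bridge equations has a solution, and their common value is then an \textit{extended proximal g-formula}, which is valid on general state spaces. In fully categorical models with complete proxies, a strategy may consult treatment proxies up to its first departure from usual care. One that consults them later is almost never point identified, even if the number of confounder levels is known.

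\section{Introduction}

The factors that drive treatment decisions in a longitudinal study are seldom recorded without error. Building on Miao, Geng and Tchetgen Tchetgen$^{2}$, Tchetgen Tchetgen et al.$^{1}$ showed that Robins' g-formula$^{3}$ has an analog in this setting. Their Result 1 has three ingredients: independence conditions that define treatment proxies $Z$ and outcome proxies $W$ of a hidden confounder $U$; completeness of $Z$ for $U$ at each visit; and a solution to a sequence of integral equations, called bridge equations. Its conclusion is that the mean outcome under a fixed treatment sequence is identified.

Many questions concern other features of the counterfactual process. Their leading example of a treatment proxy is CD4 count in HIV care, and a natural strategy is to start therapy when that count first falls below a threshold. To evaluate it, one must know how the count would have evolved in a patient whose physician had been overruled at an earlier visit. One may also ask what remains of the theory when a bridge equation has no solution.

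A linear example, with continuous treatments for simplicity, shows that the first question raises a new difficulty. Let $U,\varepsilon_1,\ldots,\varepsilon_7$ be independent standard normal variables, and put
\begin{gather*}
Z(0)=U+\varepsilon_1,\quad A(0)=U+\varepsilon_2,\quad Z(1)=U+\varepsilon_3,\quad A(1)=Z(1)+\varepsilon_4,\\
U^*=U+\varepsilon_5,\quad W=U^*+\varepsilon_6,\quad Y=A(1)+W+\varepsilon_7 .
\end{gather*}
Either $U$ or $U^*$ can be taken as the hidden confounder, with the other integrated out. Both readings satisfy the independence and completeness conditions, have bridge function $a(1)+W$, and give $E(Y_{a(0),a(1)})=a(1)$. In the first, $A(0)$ has no effect on $Z(1)$. In the second it has an effect, because
\[
E\{Z(1)\mid Z(0),A(0),U^*\}=\{Z(0)+A(0)+U^*\}/4 .
\]
The strategy ``set $a(0)=1$, then set $a(1)$ equal to the current value of $Z(1)$'' therefore has mean outcome $0$ in one reading and $1/4$ in the other.

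This paper describes the full extent of such ambiguity. Completeness has a simple consequence. Any linear relation among the next covariates and the outcome proxies that holds at every value of the treatment proxies, among subjects who followed a treatment sequence, also holds counterfactually among subjects who did not. Our main result is that, under the conditions of Section 4, the model implies nothing more: together with consistency and time ordering, these relations describe the closure of the identified set of the counterfactual laws. We obtain from this sharp bounds for any strategy, an exact criterion for point identification of any counterfactual mean, and a converse to the theorem of Tchetgen Tchetgen et al.

Later work has mostly supplied further sufficient conditions. Ying et al.$^{4}$ introduced longitudinal treatment bridge functions, and Kallus et al.$^{5}$ replaced completeness by a second bridge function. Joint counterfactual laws of successive outcomes, and strategies that respond to those outcomes, have been identified through nested bridge equations$^{6-8}$. For a point exposure, there are results on rules that use the proxies$^{9,10}$, on modified treatment policies$^{11}$, and on the joint law of the potential outcome and both proxies$^{12}$. Bennett and Kallus$^{13}$ evaluate policies in partially observed Markov decision processes. Wang, Shi and Qi$^{14}$ allow policies to use natural treatment values, in a model where usual care depends only on hidden states and past treatments. Ghassami et al.$^{15}$ derive bounds from proxies without completeness. To our knowledge, this literature contains neither the identified set obtained here nor a characterization of the longitudinal strategies that can use treatment proxies.

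Section 2 sets up the model. Section 3 extends the proximal g-formula, Section 4 gives the identified set and the converse results, and Section 5 shows how to compute the bounds. Proofs are in the Appendix.

\section{Notation and definitions}

At visits $j=0,\ldots,J-1$ one records measured confounders $X(j)$, outcome proxies $W(j)$, treatment proxies $Z(j)$ and then a treatment $A(j)$, which takes values in a finite set $\mathcal A\supseteq\{0,1\}$. The confounder $U(j)$ is unmeasured, and a real outcome $Y$ is recorded at the end. All state spaces are standard Borel. We set $W(J)=Y$ and take $U(J)$ and $X(J)$ to be constants. An overbar denotes a history, as in $\ol W(j)$ or $\ol w_j$; without an index it runs through visit $J-1$.

We call $S(j)=(Z(j),A(j))$ the \textit{record} at visit $j$, and write $s_j=(z_j,b_j)$ for its values. A subscript $\ol a$ denotes the potential value of a variable when the treatments received are set to $\ol a$. Thus $A_{\ol a}(j)$ is the natural value of treatment$^{16,17}$, the one that usual care would choose at visit $j$. Potential variables at visit $j$ depend only on $\ol a_{j-1}$, and by consistency they equal the factual variables when $\ol A(j-1)=\ol a_{j-1}$. In particular, $\ol A_{\ol a}(j)=\ol a_j$ if and only if $\ol A(j)=\ol a_j$. We assume $E|Y_{\ol a}|<\infty$.

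The model consists of the following conditions, for all $j<J$ and all $\ol a$.
\begin{itemize}
\item[(A1)] $\ol S_{\ol a}(j)\ind(\ol X_{\ol a},\ol W_{\ol a},Y_{\ol a})\mid \ol U_{\ol a}(j),\ol X_{\ol a}(j)$.
\item[(A2)] Given $(\ol U_{\ol a}(j),\ol X_{\ol a}(j))$, the event $\ol A(j)=\ol a_j$ has positive probability, and $\ol Z_{\ol a}(j)$ has a density with respect to a fixed $\sigma$-finite product measure.
\item[(A3)] If $\nu$ is integrable and $E[\nu\{\ol U(j),\ol X(j)\}\mid \ol Z(j),\ol X(j),\ol A(j)=\ol a_j]=0$, then $\nu\{\ol U(j),\ol X(j)\}=0$ almost surely on $\{\ol A(j)=\ol a_j\}$.
\end{itemize}
These are proximal independence, positivity and completeness. The state space of $U$ is not specified. The \textit{identified set} of a quantity is the set of its values over all laws that satisfy (A1)--(A3) and produce the given observed law. The quantity is \textit{identified} if this set is a single point.

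Call a law \textit{graphical} if it is generated as follows. At each visit, $(U(j),X(j),W(j))$ is drawn given the past of $(U,X,W)$ and the treatments received. Then $S(j)$ is drawn given $\ol U(j)$, $\ol X(j)$, $\ol Z(j-1)$ and the treatments received. The outcome $Y=W(J)$ is drawn as in the first step. This is the canonical longitudinal proximal diagram (Figure 2 of Ying et al.$^{4}$), and it implies (A1). The competing laws constructed below are all graphical, so our conclusions also hold for an analyst who assumes the whole diagram.

We consider general counterfactual means
\begin{equation}
\theta(F)=\sum_{\ol a}E\,F(\ol a,\ol X_{\ol a},\ol W_{\ol a},Y_{\ol a};\ol S_{\ol a}),\label{theta}
\end{equation}
where $F$ is measurable and $|F|$ is at most a constant times $1+|y|$. They include the probability of any event under any treatment sequence. They also include the value of any \textit{regime}, that is, any rule assigning $a_j$ with probability $g_j(a_j\mid\ol a_{j-1},\ol x_j,\ol w_j,\ol s_j)$. The mean outcome under the regime is $\theta(Gy)$, where $G=\prod_jg_j$.

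We say that $\ol a$ has \textit{departed} from the record by visit $j$ if $\ol a_j\neq\ol b_j$. A regime is an \textit{initiation regime} if $G$ does not depend on $s_{t+1},\ldots,s_{J-1}$ whenever $\ol a_t\neq\ol b_t$. Such a regime may use $X$ and $W$ throughout, and may use the records up to and including its first departure. The term is borrowed from Laurendeau, Sarvet and Stensrud$^{19}$, who study regimes that use natural treatment values only until an intervention is started.

\section{Proximal identification of general counterfactual means}

We regard the record $\ol s_j$ as a fixed parameter. For $\ol a_j\neq\ol b_j$, consider jointly measurable functions $h_j(\ol a_j,\ol x_j,\ol w_j;\ol s_j)$ and $H_{j+1}(\ol a_j,\ol x_{j+1},\ol w_{j+1};\ol s_j)$, with $H_J=F$. The \textit{extended bridge equations} require, for $j=J-1,\ldots,0$ and almost every $\ol s_j$, that
\begin{multline}
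E\big[H_{j+1}\{\ol a_j,\ol X(j+1),\ol W(j+1);\ol s_j\}-h_j\{\ol a_j,\ol X(j),\ol W(j);\ol s_j\}\\
\big|\ \ol Z(j),\ol X(j),\ol A(j)=\ol a_j\big]=0\qquad\text{if }\ol a_j\neq\ol b_j,\label{B1}
\end{multline}
and
\begin{equation}
\sum_{a_j}h_j(\ol a_j,\ol x_j,\ol w_j;\ol s_j)=H_j(\ol a_{j-1},\ol x_j,\ol w_j;\ol s_{j-1})\qquad\text{if }\ol a_{j-1}\neq\ol b_{j-1}.\label{B2}
\end{equation}
We also require $h_j$ to be integrable on $\{\ol A(j-1)=\ol a_{j-1}\}$, and the terms of \eqref{gformula} below to be integrable. All these requirements involve only the observed law. Equation \eqref{B1} is a bridge equation of the usual kind. Equation \eqref{B2} restricts its solutions: after a departure, the sum on the left must not depend on the new record $s_j$.

\medskip
\noindent\underline{Result 1}: \textit{Suppose that (A1)--(A3) hold and that \eqref{B1}--\eqref{B2} have a solution. Then $\theta(F)$ is identified, and for any solution}
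\begin{equation}
\theta(F)=E\,F(\ol A,\ol X,\ol W,Y;\ol S)+\sum_{j=0}^{J-1}E\sum_{a\neq A(j)}h_j\big\{(\ol A(j-1),a),\ol X(j),\ol W(j);\ol S(j)\big\}.\label{gformula}
\end{equation}

We call \eqref{gformula} the \textit{extended proximal g-formula}. Its first term accounts for paths with no departure. The term indexed by $j$ accounts for paths whose first departure is at visit $j$.

\medskip
\noindent\textbf{Remark 1.} Take $F=1\{\ol a=\ol a^*\}y$ and $h_j=1\{\ol a_j=\ol a_j^*\}h_j^*$, with $h_j^*$ free of the record. Then \eqref{B2} merely defines $H_j$, the equations \eqref{B1} are those used in the proof of Tchetgen Tchetgen et al.$^{1}$, and \eqref{gformula} telescopes to $E\,h_0^*\{X(0),W(0)\}$. For this $F$, our proof uses independence only for $(\ol W(j),Y_{\ol a^*})$, and uses independence and positivity only given $\ol A(j-1)=\ol a^*_{j-1}$. It therefore recovers their formula under their conditions, with positivity made explicit.

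\medskip
\noindent\textbf{Remark 2.} For an initiation regime, $F$ ignores the records after the first departure. One can then seek solutions of \eqref{B1} that also ignore them, and \eqref{B2} holds automatically. The rule ``follow usual care, but treat permanently once CD4 count falls below a threshold'' is of this kind. The rule ``withhold treatment until that time'' is not. Bridge equations that carry the weights of a regime are familiar from off-policy evaluation$^{13}$. Holding the natural treatment values fixed as a parameter is a device also used by D\'{\i}az et al.$^{18}$

\section{The proximal identified set}

Let $q_j(\ol w_{j+1},\ol x_{j+1},\ol s_j\,\|\,\ol a_j)$ be the density of $(\ol W_{\ol a}(j+1),\ol X_{\ol a}(j+1),\ol S_{\ol a}(j))$, and let $p_j(\ol w_{j+1},\ol x_{j+1},\ol z_j,\ol a_j)$ be the density of the corresponding observed variables. The last member of $q=(q_0,\ldots,q_{J-1})$ is the joint counterfactual density of all measured variables. Write $\Pi$ for integration over $(w_{j+1},x_{j+1})$. Integrals include sums over discrete coordinates.

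For each $(\ol x_j,\ol a_j)$, define a linear space of functions of $(\ol w_{j+1},x_{j+1})$ by
\[
\cV_j(\ol x_j,\ol a_j)=\operatorname{span}\{p_j(\,\cdot\,,\ol x_j,\ol z_j,\ol a_j):\ \ol z_j\}.
\]
It is spanned by the observed laws of the next covariates and the outcome proxy history, as the treatment proxies vary. We impose the following condition on the law generating the data.
\begin{itemize}
\item[(R)] Conditions (A1)--(A3) hold. Each $X(j)$ ranges over a finite set, each $Z(j)$ over a unit cube of positive dimension, and each $W(j)$ and $Y$ over a finite set or a unit cube. Densities refer to counting and Lebesgue measure. The $p_j$ are continuous, the true $q_j$ are bounded away from zero, and every $\cV_j$ has finite dimension.
\end{itemize}
The last requirement holds for arbitrary $U$ if $W$ and $Y$ are categorical. It also holds for continuous $W$ and $Y$ if the true $U$ is categorical. Condition (R) involves no bridge function and no completeness of $W$.

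Let $\cQ$ be the set of nonnegative integrable $q$ that satisfy, almost everywhere,
\begin{align}
&q_j=p_j\quad\text{when }\ol a_j=\ol b_j;\label{Q1}\\
&\Pi q_j\text{ does not depend on }a_j,\quad\text{and}\quad\int\Pi q_j\,ds_j=q_{j-1}\ \text{ if }j\geq1;\label{Q2}\\
&q_j(\,\cdot\,,\ol x_j,\ol s_j\,\|\,\ol a_j)\in\cV_j(\ol x_j,\ol a_j).\label{Q3}
\end{align}
The first line is consistency. The second says that treatments do not affect the past. The third is the contribution of the proxies. The set $\cQ$ is convex, closed in $L^1$, and determined by the observed law. Our main result is as follows.

\medskip
\noindent\underline{Result 2}: \textit{Under (R), the $L^1$ closure of the identified set of $q$ is $\cQ$. More precisely:}
\begin{itemize}
\item[(a)] \textit{every law that satisfies (A1)--(A3) and has observed density $p$ has $q\in\cQ$;}
\item[(b)] \textit{every $q\in\cQ$ is an $L^1$ limit of the counterfactual densities of graphical laws that satisfy (A1)--(A3), have categorical confounders, and have observed density exactly $p$.}
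\end{itemize}
\textit{Consequently, for every $F$, the closure of the identified set of $\theta(F)$ is the interval}
\begin{equation}
\Big[\ \inf_{q\in\cQ}\sum_{\ol a}\int Fq_{J-1},\ \ \sup_{q\in\cQ}\sum_{\ol a}\int Fq_{J-1}\ \Big].\label{bounds}
\end{equation}

The next result says when this interval is a point.

\medskip
\noindent\underline{Result 3}: \textit{Under (R), $\theta(F)$ is identified if and only if \eqref{B1}--\eqref{B2} have a solution. In particular, $E(Y_{\ol a})$ is identified if and only if the bridge functions of Remark 1 exist at every visit.}

\medskip
\noindent\textbf{Remark 3.} Finite dimension cannot be dropped from Result 3. Let $J=1$, let $U$ be uniform on $[0,1)$, let $A$ be an independent coin with no effect, and obtain $Z,W,Y$ by adding independent errors to $U$ modulo one. Take wrapped normal errors for $Z$ and $W$, and a wrapped Cauchy error for $Y$. Each $\exp(2\pi inY)$ has a multiple of $\exp(2\pi inW)$ as a bridge function, so Result 1 identifies the law of $Y_a$. A bridge function for $Y$ itself would have unbounded Fourier coefficients, so no integrable one exists.

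\medskip
The laws constructed for Result 2 may have many confounder levels. One might hope that knowing the number of levels would identify regimes that use the later records. It does not. For categorical variables, say that \textit{both proxies are complete} if (A3) holds, and also holds with $\ol W(j)$ in place of $\ol Z(j)$.

\medskip
\noindent\underline{Result 4}: \textit{Let all variables be categorical with known numbers of levels. Suppose that $U(0)$ and $Y$ have at least two levels, and that $Z(j)$ and $W(j)$ each have at least as many levels as $U(j)$. Consider the class of strictly positive graphical laws for which both proxies are complete. The value of an initiation regime is identified at every law in this class. For any other regime, at almost every law in the class there is another law in the class with the same observed distribution and a different value.}

\medskip
Here ``almost every'' refers to Lebesgue measure on the conditional probability tables. The class itself has full measure.

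\section{Proximal g-computation of sharp bounds}

Suppose that (R) holds, that $W$ and $Y$ are categorical, and that $F$ depends on each $z_j$ only through a finite partition into cells of positive volume, as it does for threshold rules. Then \eqref{bounds} reduces to finite linear programs, as do the instrumental variable bounds of Balke and Pearl$^{22}$.

\medskip
\noindent\underline{Proximal bounding algorithm:}

\noindent Step 1: Compute each $\cV_j(\ol x_j,\ol a_j)$. It is the column space of $E(vv'\mid\ol x_j,\ol a_j)$, where $v$ is the vector of probabilities of $(\ol W(j+1),X(j+1))$ given $\ol Z(j),\ol x_j,\ol a_j$.

\noindent Step 2: Fix a first departure, that is, a visit $t$, values $\ol x_t$ and $\ol s_t$, and $\ol a_t=(\ol b_{t-1},a)$ with $a\neq b_t$. Consider nonnegative arrays $q_t,\ldots,q_{J-1}$ that continue it, with each later $z_j$ replaced by its cell. Maximize $\sum Fq_{J-1}$ subject to \eqref{Q3} for $j\geq t$, to \eqref{Q2} for $j>t$, and to
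\[
\Pi q_t=\Pr\{\ol W(t)=\cdot\mid\ol X(t)=\ol x_t,\ol S(t)=\ol s_t\}.
\]
Call the maximum $\lambda_t(a,\ol x_t,\ol s_t)$.

\noindent Step 3: The sharp upper bound is
\[
E\,F(\ol A,\ol X,\ol W,Y;\ol S)+\sum_{t=0}^{J-1}E\sum_{a\neq A(t)}\lambda_t\{a,\ol X(t),\ol S(t)\}.
\]
Minimizing in Step 2 gives the sharp lower bound.

\medskip
For illustration, take two visits, no $X$, scalar $Z(j)$, a single baseline outcome proxy $W$, and binary $W$, $Y$ and treatments. Suppose that the data come from a graphical law satisfying (R), with a binary time-invariant confounder for which both proxies are complete. Consider the regime that sets $a_0=1$ and $a_1=1\{z_1<c\}$, where $0<c<1$.

For $a=0,1$ and real $\pi$, the space $\cV_1(1,a)$ has a unique element $f_a(w,y;\pi)$ whose $W$-margin is $(1-\pi,\pi)$. Put $m_a(\pi)=\sum_wf_a(w,1;\pi)$, an affine function of $\pi$. Let $[\pi_-,\pi_+]$ be the interval on which $f_0$ and $f_1$ are both nonnegative, and define $\omega$ by
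\[
\omega\pi_-+(1-\omega)\pi_+=\Pr\{W=1\mid A(0)=0\}.
\]
For subjects with $A(0)=0$, Step 2 divides the distribution of $W$ between the two decisions at visit 1. Each part must be a nonnegative combination of the margins at $\pi_-$ and $\pi_+$, so the maximum assigns each endpoint to its better treatment. With $D=1\{Z(1)<c\}$, the sharp upper bound is
\[
E\{A(0)m_D(W)\}+\Pr\{A(0)=0\}\Big\{\omega\max_am_a(\pi_-)+(1-\omega)\max_am_a(\pi_+)\Big\}.
\]
The lower bound has minima in place of maxima. The width is the proportion of subjects overruled at baseline, times an average absolute effect of the second treatment.

\section{Discussion}

Under (R), the longitudinal proximal model amounts, up to closure, to the linear restrictions \eqref{Q1}--\eqref{Q3} on the counterfactual laws. Bridge equations are exactly the means by which these restrictions determine a counterfactual mean. The results also bear on how proxies are classified. Once a covariate is declared a treatment proxy, a regime that consults it after overruling usual care can in general only be bounded.

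The sharpness theorem has limits. We have not determined the identified set when $X$ is continuous or some $\cV_j$ has infinite dimension. For categorical $Z$, the set $\cQ$ remains an outer bound, but completeness then caps the number of confounder levels and we do not claim sharpness. The laws that approach the bounds may have small treatment probabilities and barely complete proxies, so quantitative versions of (A2) and (A3) could narrow the bounds. Finally, the bounds depend on the dimensions of the spaces $\cV_j$, and statistical inference for them is not addressed here.

\begin{center}
\bigskip{\Large Appendix}
\end{center}

\noindent\underline{Proof of Result 1:} Write $C(j)=(U(j),X(j))$. For each visit let $\mu$ be a probability measure equivalent to the reference measure of the record. Define
\[
R_{J-1}(\ol a;\ol s)=F(\ol a,\ol X_{\ol a},\ol W_{\ol a},Y_{\ol a};\ol s),\qquad
R_{j-1}(\ol a_{j-1};\ol s_{j-1})=\int\sum_{a_j}R_j(\ol a_j;\ol s_j)\,\mu(ds_j).
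\]
Each $R_j$ is a finite sum of terms that each involve one treatment sequence, and (A1) is always applied term by term. We first show that, for almost every $\ol s_j$ with $\ol b_j\neq\ol a_j$,
\begin{equation}
E\{R_j-h_j\mid\ol C(j),\ol A(j-1)=\ol a_{j-1}\}=0.\label{latent}
\end{equation}
The proof is by backward induction, following Tchetgen Tchetgen et al.$^{1}$ We have
\[
E\{R_j-H_{j+1}\mid\ol Z(j),\ol X(j),\ol A(j)=\ol a_j\}=0.
\]
For $j=J-1$ this is consistency. For smaller $j$, take \eqref{latent} at $j+1$, add $\ol Z(j)$ to the conditioning set by (A1), and average out $\ol U(j+1)$ and $X(j+1)$. Then sum over $a_{j+1}$, use \eqref{B2}, and integrate against $\mu(ds_{j+1})$.

By \eqref{B1}, we may replace $H_{j+1}$ by $h_j$ in the last display. By (A1), the left side of \eqref{latent} is unchanged by conditioning further on $(\ol Z(j),A(j))$. It is therefore a function of $\ol C(j)$ with mean zero given $\ol Z(j),\ol X(j),\ol A(j)=\ol a_j$. It vanishes on $\{\ol A(j)=\ol a_j\}$ by (A3), and on $\{\ol A(j-1)=\ol a_{j-1}\}$ by (A2). This proves \eqref{latent}.

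Next we substitute the random record for the parameter. For the functions $\psi$ used below, (A1), the density in (A2) and Fubini's theorem give
\begin{equation}
E\,\psi\{\ol S_{\ol a}(j)\}=E\int E\{\psi(\ol s_j)\mid\ol C_{\ol a}(j)\}\,f\{\ol s_j\mid\ol C_{\ol a}(j)\}\,d\ol s_j.\label{subst}
\end{equation}
The same identity holds conditionally on $\ol A(j-1)=\ol a_{j-1}$. Put $\theta_{-1}=0$ and
\[
\theta_j=\sum_{\ol a_j}E\big[1\{\ol A(j)\neq\ol a_j\}\,R_j\{\ol a_j;\ol S_{\ol a}(j)\}\big].
\]
By consistency, $\theta(F)$ equals the first term of \eqref{gformula} plus $\theta_{J-1}$. Split the event in $\theta_j$ into two parts.

On $\{\ol A(j-1)=\ol a_{j-1},\,A(j)\neq a_j\}$, equations \eqref{latent} and \eqref{subst} allow $R_j$ to be replaced by $h_j$. This part equals the term indexed by $j$ in \eqref{gformula}.

For the part $\{\ol A(j-1)\neq\ol a_{j-1}\}$, take
\[
\psi(\ol s_j)=1\{\ol b_{j-1}\neq\ol a_{j-1}\}\Big(\sum_{a_j}R_j-R_{j-1}\Big).
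\]
By \eqref{latent} and \eqref{B2}, when $\ol b_{j-1}\neq\ol a_{j-1}$ the mean of $\sum_{a_j}R_j$ given $\ol C(j)$ and $\ol A(j-1)=\ol a_{j-1}$ does not depend on $s_j$. It thus equals its $\mu$-average, so $\psi$ has conditional mean zero. By (A1) and (A2), it follows that $E\{\psi(\ol s_j)\mid\ol C_{\ol a}(j)\}=0$. By \eqref{subst}, this part equals $\theta_{j-1}$. For an initiation regime $\psi$ is identically zero, and this step needs no assumption. Summing over $j$ proves \eqref{gformula}. \hfill$\square$

\bigskip
\noindent\underline{Graphical laws as arrays:} The remaining proofs use graphical laws with categorical confounders. Let $e_j(\ol u_j,\ol x_j,\ol w_j\,\|\,\ol a_{j-1})$, for $0\leq j\leq J$, be the product of the conditional densities of $(U(i),X(i),W(i))$ over $i\leq j$. Let $\kappa_i(s_i\mid\ol u_i,\ol x_i,\ol z_{i-1},\ol a_{i-1})$ be the conditional density of the record. Let $k_j(\ol z_j,\ol a_j\,\|\,\ol u_j,\ol x_j)$ be the product of the $\kappa_i$ over $i\leq j$, evaluated at $b_i=a_i$. Then
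\begin{equation}
\int e_j\,d(u_j,x_j,w_j)=e_{j-1},\qquad\int k_j\,ds_j=k_{j-1},\qquad e_{-1}=k_{-1}=1.\label{margins}
\end{equation}
Conversely, positive arrays that satisfy \eqref{margins} define a graphical law by taking successive ratios. Call the law \textit{regular} if the arrays are bounded above and away from zero. A regular law satisfies (A1) and (A2).

Fix $(\ol x_j,\ol a_j)$. For a row vector $\nu$ indexed by $\ol u_j$, define a function of $(\ol w_{j+1},x_{j+1})$ by
\[
\nu\Gamma_j=\sum_{\ol u_{j+1}}\nu(\ol u_j)\,e_{j+1}(\ol u_{j+1},\ol x_{j+1},\ol w_{j+1}\,\|\,\ol a_j).
\]
We write $\Gamma_j^a$ to display $a_j=a$. The observed densities of the law are $k_j\Gamma_j$, and its counterfactual densities are $(\prod_{i\leq j}\kappa_i)\Gamma_j$. By \eqref{margins}, $\Pi(\nu\Gamma_j^a)$ does not depend on $a$. It equals $\nu\Gamma_{j-1}$, evaluated at $x_j$, when $\nu$ depends only on $\ol u_{j-1}$. For a regular law, (A3) says that for each $(j,\ol x_j,\ol a_j)$ the only column vector $v$ with $k_jv=0$ for almost every $\ol z_j$ is $v=0$.

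A finite mixture of regular laws is again a regular law. To see this, include the component label in $U(0)$, take the product of the confounder spaces, and let the unused coordinates be independent and uniform. The observed and counterfactual densities are then the corresponding mixtures.

\bigskip
\noindent\underline{Proof of Result 2(a):} Fix $(j,\ol x_j,\ol a_j)$. Let $r(\ol w_{j+1},x_{j+1})$ be bounded and orthogonal to $\cV_j$, so that $E\{r\mid\ol Z(j),\ol x_j,\ol a_j\}=0$. Write $r_{\ol a}$ for $r$ evaluated at the potential variables, and put $\nu=E\{r_{\ol a}\mid\ol U_{\ol a}(j),\ol X_{\ol a}(j)=\ol x_j\}$. By (A1), conditioning further on $\ol S_{\ol a}(j)$ does not change $\nu$. Consistency gives $E\{\nu\mid\ol Z(j),\ol x_j,\ol a_j\}=0$, so $\nu=0$ by (A3) and (A2). Hence
\[
E\{r_{\ol a}\mid\ol S_{\ol a}(j),\ol X_{\ol a}(j)=\ol x_j\}=0.
\]
Let $(\zeta_l)$ be an orthonormal basis of $\cV_j$. Apply the last identity to $r=g-\sum_l\langle g,\zeta_l\rangle\zeta_l$, for arbitrary bounded $g$. It shows that, given the record and $\ol x_j$, the vector $(\ol W_{\ol a}(j+1),X_{\ol a}(j+1))$ has density $\sum_lc_l\zeta_l$, where $c_l$ is the conditional mean of $\zeta_l$. Thus $q_j$ exists and satisfies \eqref{Q3}. Conditions \eqref{Q1} and \eqref{Q2} follow from the definition of the potential variables. \hfill$\square$

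\bigskip
\noindent\underline{Proof of Result 2(b):} The idea is to use a discretized copy of the record as the confounder. A second mixture component corrects the discretization error in the observed law. A last small perturbation supplies completeness, in the spirit of Canay, Santos and Shaikh$^{20}$; here it must leave the observed law unchanged. Throughout, $\cV_j$ refers to the given density $p$, and $q^0\in\cQ$ denotes the true counterfactual densities.

\medskip
\noindent\textit{Step 1: extending functions forward in time.} We claim that
\[
\cM_j(\ol x_j,\ol a_{j-1}):=\Pi\cV_j(\ol x_j,\ol a_j)
\]
does not depend on $a_j$. Apply \eqref{Q1}--\eqref{Q3} to $q^0$, with $\ol b_j=(\ol a_{j-1},b)$. They show that $\Pi p_j$ at last treatment $b$ belongs to $\Pi\cV_j$ at last treatment $a$, for almost every $\ol z_j$. By continuity this holds for every $\ol z_j$. As $a$ and $b$ are arbitrary, the claim follows. Also $p_j=\int\Pi p_{j+1}\,ds_{j+1}$, so each element of $\cV_j$, evaluated at a fixed $x_{j+1}$, lies in $\cM_{j+1}$ when $j<J-1$.

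Let $\cT_j(\ol x_j,\ol a_{j-1})$ be the space of tuples $\tau=(\tau^a)_{a\in\mathcal A}$ such that $\tau^a\in\cV_j(\ol x_j,(\ol a_{j-1},a))$ and all $\Pi\tau^a$ are equal. Denote their common value by $\Pi\tau$. By the claim, any element of $\cV_j$ is an entry of some tuple, and $\Pi\cT_j=\cM_j$.

Fix linear right inverses of the maps $\Pi:\cV_i\to\cM_i$. Applying them successively extends any $\tau\in\cT_j$ to bounded arrays $\tau_i(\ol w_{i+1},\ol x_{i+1}\,\|\,\ol a_i)$, $i\geq j$, with
\[
\tau_j=\tau,\qquad\tau_i\in\cV_i,\qquad\Pi\tau_i=\tau_{i-1},
\]
where $\tau_{j-1}:=\Pi\tau$. These arrays are set to zero at arguments that do not continue $(\ol x_j,\ol a_{j-1})$.

\medskip
\noindent\textit{Step 2: a law with enough confounder levels.} Call a regular law \textit{admissible} if every $\Gamma_j$ has range within $\cV_j$. Call it \textit{full} if, in addition, every map $\nu\mapsto(\nu\Gamma_j^a)_a$ is onto $\cT_j$. Both properties depend only on $e$. A mixture of admissible laws is admissible, and the range of this map is the sum of the ranges for the components.

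Let $e_i^0$ be the true density of $(\ol X_{\ol a}(i),\ol W_{\ol a}(i))$. Then $e_{i+1}^0=\int q_i^0\,d\ol s_i\in\cV_i$, and these densities are bounded above and away from zero. Given $\tau\in\cT_j$, let the only nonconstant confounder be $U(j)=\xi\in\{-1,1\}$, and put
\[
e_i=e_i^0\quad(i<j),\qquad e_i=\tfrac12(e_i^0+\eta\,\xi\,\tau_{i-1})\quad(i\geq j).
\]
For small $\eta>0$ these arrays are bounded above and away from zero. They satisfy \eqref{margins} and are admissible, because the perturbation cancels on summing over $\xi$ and has the properties in Step 1. The vector $\nu=\xi/\eta$ is mapped to $\tau$.

Mix these laws as $\tau$ runs through bases of the finitely many spaces $\cT_j$, and let the records be independent and uniform. This gives a full law $(e^*,k^*)$. Its densities $q^*$ and $p^*$ do not depend on $\ol z$.

\medskip
\noindent\textit{Step 3: producing prescribed changes in the observed law.} Let $e$ be full. Suppose that $d_j$ is a bounded function with the same arguments as $p_j$, with values in $\cV_j$. Suppose that $\Delta_{j-1}$ is a bounded function with the same arguments as $k_{j-1}$, and that
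\[
\Delta_{j-1}\Gamma_{j-1}=\int\Pi d_j\,ds_j .
\]
For $j=0$, take $\Delta_{-1}=0$ and read the left side as zero. We claim that there is a $\Delta_j$ with
\begin{equation}
\Delta_j\Gamma_j=d_j,\qquad\int\Delta_j\,ds_j=\Delta_{j-1},\qquad\|\Delta_j\|_\infty\leq c\,(\|\Delta_{j-1}\|_\infty+\|d_j\|_\infty),\label{lift}
\end{equation}
where $c$ depends only on $e$.

Each $\Gamma_j$ is onto $\cV_j$, so a linear right inverse gives $\Delta'$ with $\Delta'\Gamma_j=d_j$. For fixed $(\ol z_{j-1},\ol a_{j-1},\ol x_j)$, the remainder $\nu=\Delta_{j-1}-\int\Delta'\,ds_j$ satisfies $\Pi(\nu\Gamma_j)=0$. Hence the tuple with entry $\nu\Gamma_j^0$ at $a=0$, and zero elsewhere, lies in $\cT_j$. By fullness there is a vector $\nu_1$, linear in $\nu$, with $\nu_1\Gamma_j^0=\nu\Gamma_j^0$ and $\nu_1\Gamma_j^1=0$. Then
\[
\Delta_j=\Delta'+1\{a_j=0\}(\nu-\nu_1)+1\{a_j=1\}\nu_1
\]
satisfies the two identities in \eqref{lift}. The bound holds because the right inverses are finitely many fixed linear maps between finite-dimensional spaces.

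\medskip
\noindent\textit{Step 4: approximating $q$ with the correct observed law.} Let $q\in\cQ$. By mixing it with an arbitrarily small amount of $q^0$, we may assume that it is bounded away from zero. Fix $\delta\in(0,1)$ so small that
\[
q'=(q-\delta q^*)/(1-\delta)
\]
is also bounded away from zero. These are probability densities satisfying \eqref{Q2} and \eqref{Q3}.

Divide the cube of each $z_j$ into congruent subcubes, and let a tilde denote averaging over these cells in all the $z$ coordinates. As the mesh tends to zero, $\tilde q'\to q'$ in $L^1$, and $\tilde p\to p$ uniformly. Let $Q_j$ be $q_j'$ integrated over cells. It is indexed by the finitely many values of the pairs (cell of $z_i$, $b_i$), $i\leq j$. Its values lie in $\cV_j$, so it is bounded, and it is bounded away from zero.

Let $U(i)$ range over the values of the $i$th pair. Generate the pair at visit $i$ by copying $U(i)$ with probability $1-\epsilon$ and drawing uniformly otherwise. Then draw $Z(i)$ uniformly in its cell. Let $N_i$ be the transition matrix from $U(i)$ to the pair. It is invertible, and $N_i^{-1}$ preserves total mass and tends to the identity as $\epsilon\to0$. Define
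\[
e_j=(N_0^{-1}\otimes\cdots\otimes N_j^{-1})\,\Pi Q_j\quad(j<J),\qquad e_J=(N_0^{-1}\otimes\cdots\otimes N_{J-1}^{-1})\,Q_{J-1}.
\]
By \eqref{Q2}, $e_j$ does not depend on $a_j$, and
\[
\sum_{u_{j+1}}e_{j+1}=(N_0^{-1}\otimes\cdots\otimes N_j^{-1})\,Q_j .
\]
This gives \eqref{margins} and admissibility. For $\epsilon$ small enough, depending on the mesh, the law is regular. Its counterfactual densities are exactly $\tilde q'$, and its observed densities are $(\tilde p-\delta p^*)/(1-\delta)$.

Now put $d=(p-\tilde p)/\delta$. Then $d_j$ has values in $\cV_j$, and $\int\Pi d_j\,ds_j=d_{j-1}$ with $d_{-1}=0$. Applying Step 3 to $e^*$ for $j=0,\ldots,J-1$ gives arrays $\Delta_j$ that tend to zero uniformly with the mesh. For a fine mesh, $(e^*,k^*+\Delta)$ is thus a regular law. Its observed densities are $p^*+d$, and its counterfactual densities tend to $q^*$.

Mix the two laws with weights $1-\delta$ and $\delta$. The mixture is regular and full. Its observed densities are
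\[
(\tilde p-\delta p^*)+\delta(p^*+d)=p,
\]
and its counterfactual densities tend in $L^1$ to $(1-\delta)q'+\delta q^*=q$.

\medskip
\noindent\textit{Step 5: completeness.} Take such a mixture $(e,k)$. We treat the finitely many triples $(j,\ol x_j,\ol a_j)$ in increasing order of $j$. Let $\nu_1,\ldots,\nu_n$ be a basis of $\{\nu:\nu\Gamma_j=0\}$. Choose bounded functions $\varphi_1(z_j),\ldots,\varphi_n(z_j)$ with integral zero that are linearly independent modulo the span of the functions $\ol z_j\mapsto k_j(\ol z_j,\ol a_j\,\|\,\ol u_j,\ol x_j)$. This is possible because that span has finite dimension and $z_j$ is continuous.

At this triple, add
\[
\Delta_j=\eta\sum_l\varphi_l(z_j)\,\nu_l
\]
to $k_j$. Then $\int\Delta_j\,ds_j=0$ and $\Delta_j\Gamma_j=0$. Extend the change to later visits by Step 3 with $d=0$. The observed law, the earlier arrays and the other triples at visit $j$ are unchanged. For small $\eta>0$ the law remains regular, and its counterfactual densities move by $O(\eta)$.

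Suppose that $(k_j+\Delta_j)v=0$ almost everywhere. By the choice of the $\varphi_l$, we have $\nu_lv=0$ for all $l$, and $k_jv=0$. The first property means that there is a linear functional $\ell$ on $\cV_j$ with $\nu v=\ell(\nu\Gamma_j)$ for all $\nu$. The second then gives $\ell(p_j)=0$ for almost every $\ol z_j$, and by continuity for every $\ol z_j$. These functions span $\cV_j$, so $\ell=0$ and $v=0$. Hence (A3) holds at this triple, and the subsequent changes preserve it.

This proves (b). Statement \eqref{bounds} follows because $F$ is bounded under (R), so that $\theta(F)$ is a continuous linear functional on the convex set $\cQ$. \hfill$\square$

\bigskip
\noindent\underline{Proof of Result 3:} Sufficiency is Result 1. Conversely, suppose that $\theta(F)$ is identified. By Result 2 it is constant on $\cQ$. Equation \eqref{B1} says exactly that $H_{j+1}-h_j$ is orthogonal to $\cV_j$. We construct bounded solutions by backward induction. Suppose that \eqref{B1} and \eqref{B2} hold at all visits after $j$.

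Fix $(\ol x_j,\ol a_{j-1})$, a tuple $\tau\in\cT_j$ and a bounded function $\varphi(\ol s_j)$. Using the extension in Step 1, put
\[
\dot q_i=0\quad(i<j),\qquad\dot q_i=|\mathcal A|^{\,j-i}\varphi(\ol s_j)\,\tau_i\quad(i\geq j).
\]
Inspection of \eqref{Q1}--\eqref{Q3} shows that $q^0+\eta\dot q\in\cQ$ for small $|\eta|$ in each of two cases:
\begin{itemize}
\item[(i)] only the entry $\tau^{a_j}$ is nonzero, $\Pi\tau=0$, and $\varphi$ vanishes where $\ol b_j=\ol a_j$;
\item[(ii)] $\int\varphi\,ds_j=0$, and $\varphi$ vanishes where $\ol b_{j-1}=\ol a_{j-1}$.
\end{itemize}
In both cases $\dot q$ is supported on paths that have departed by visit $j$. For $i>j$, equations \eqref{B1} and \eqref{B2} therefore give
\[
\sum_{\ol a_i}\int H_{i+1}\,\dot q_i=\sum_{\ol a_i}\int h_i\,\Pi\dot q_i=\sum_{\ol a_{i-1}}\int H_i\,\dot q_{i-1}.
\]
Since $H_J=F$ and $\theta(F)$ is constant on $\cQ$, it follows that
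\begin{equation}
\int\varphi(\ol s_j)\sum_{a_j}\big\langle H_{j+1}(\ol a_j,\cdot\,;\ol s_j),\tau^{a_j}\big\rangle\,d\ol s_j=0.\label{orth}
\end{equation}

In case (i), let $\tau^{a_j}$ run through a basis of $\cV_j\cap\ker\Pi$. Then \eqref{orth} shows that $H_{j+1}$ is orthogonal to this space for almost every $\ol s_j$ with $\ol b_j\neq\ol a_j$. So there is a unique $h_j\in\cM_j$ such that
\[
\langle H_{j+1},\zeta\rangle=\langle h_j,\Pi\zeta\rangle\qquad\text{for all }\zeta\in\cV_j .
\]
This is \eqref{B1}. The solution is a fixed bounded linear function of $H_{j+1}$, so it is bounded and jointly measurable.

In case (ii), \eqref{orth} now shows that $\langle\sum_{a_j}h_j,\Pi\tau\rangle$ is almost everywhere free of $s_j$ when $\ol b_{j-1}\neq\ol a_{j-1}$. Since $\Pi\tau$ ranges over $\cM_j$, which contains $\sum_{a_j}h_j$, the sum itself is free of $s_j$. Defining $H_j$ as this sum gives \eqref{B2} and completes the induction.

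If $F=1\{\ol a=\ol a^*\}y$, the solutions just constructed are free of the record and vanish unless $\ol a_j=\ol a_j^*$. They are thus the bridge functions of Remark 1. \hfill$\square$

\bigskip
\noindent\underline{Proof of Result 4:} Both proxies are complete exactly when, for all fixed treatments and measured confounders, the matrices $k_j$, indexed by $(\ol z_j,\ol u_j)$, and $e_j$, indexed by $(\ol u_j,\ol w_j)$, have rank equal to the number of values of $\ol u_j$. Their minors are polynomials in the probability tables. The ranks are full when both proxies are injective functions of $U(j)$ and all other variables are independent and uniform. Hence the class has full measure.

Because $e_j$ has full row rank, for any $H_{j+1}$ a fixed linear rule gives an $h_j$ with
\[
\sum_{\ol w_j}e_jh_j=\sum_{u_{j+1},x_{j+1},\ol w_{j+1}}e_{j+1}H_{j+1}\qquad\text{for all }\ol u_j .
\]
Multiplying by $k_j$ and summing over $\ol u_j$ gives \eqref{B1}. For an initiation regime these solutions ignore the records after the first departure, by backward induction. So \eqref{B2} holds, and Result 1 applies.

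For the converse we use the classical freedom to change basis in a latent class model with two indicators$^{21}$. Fix two values $u,u'$ of $U(0)$, and let superscripts denote the arrays with $u_0$ held at these values. At all visits, replace
\[
k^u\ \text{by}\ (1-\epsilon)k^u+\epsilon k^{u'},\qquad
e^u\ \text{by}\ \frac{e^u}{1-\epsilon},\qquad
e^{u'}\ \text{by}\ e^{u'}-\frac{\epsilon\,e^u}{1-\epsilon}.
\]
This preserves \eqref{margins}, all ranks, and the sum $k^ue^u+k^{u'}e^{u'}$. For small $\epsilon>0$ it therefore gives a law in the class with the same observed distribution.

Let $\phi(k)$ be the contribution of the stratum $U(0)=u$ to the value of the regime, when that stratum has arrays $e^u$ and $k$. The contribution of a stratum is linear in its array $e$. The value therefore changes by
\begin{equation}
\frac{\phi\{(1-\epsilon)k^u+\epsilon k^{u'}\}-(1-\epsilon)\phi(k^u)-\epsilon\,\phi(k^{u'})}{1-\epsilon}.\label{gap}
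\end{equation}
This is a rational function of $\epsilon$ and the probability tables. If it is not identically zero, then for almost every law it is nonzero for all small $\epsilon>0$, as required.

Suppose that \eqref{gap} is identically zero. Then, for every positive $e$, the function $\phi$ is affine on positive arrays $k$. Both $\phi$ and $k$ are polynomials in the tables $\kappa_j$, so the affine relation extends to tables with zero entries. Thus any two systems of tables with the same arrays $k$ give the same $\phi$.

If the regime is not an initiation regime, there are $t,\ol a,\ol x,\ol w$ and records $\ol s,\ol s'$ with
\[
\ol s_t=\ol s_t',\qquad\ol b_t\neq\ol a_t,\qquad G(\ol a,\ol x,\ol w;\ol s)\neq G(\ol a,\ol x,\ol w;\ol s').
\]
Let one system of tables always report $\ol s$. Let another do the same, except that after visit $t$ it reports $\ol s'$ if the treatments received through $t$ were $\ol a_t$. Since $\ol b_t\neq\ol a_t$, both have $k_j=1\{(\ol z_j,\ol a_j')=\ol s_j\}$ at any argument $(\ol z_j,\ol a_j')$. The difference between their values of $\phi$ is a linear function of the table of conditional means of $Y$ given $(\ol U,\ol X,\ol W,\ol A)$. At $(\ol x,\ol w,\ol a)$ its coefficient is
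\[
e^u_{J-1}\,\{G(\ol a,\ol x,\ol w;\ol s)-G(\ol a,\ol x,\ol w;\ol s')\}\neq0 .
\]
That table ranges over an open set, so the difference is nonzero for some positive $e$. This is a contradiction. \hfill$\square$

\bigskip
\noindent\underline{Justification of the proximal bounding algorithm:} On paths without a departure, $q$ is fixed by \eqref{Q1}. Every other path has a unique first departure $(t,\ol x_t,\ol s_t,a)$. At that point, \eqref{Q1} and \eqref{Q2} require only that $\Pi q_t$ equal the observed density of $(\ol W(t),\ol X(t),\ol S(t))$. Each remaining constraint involves the continuations of a single first departure, so the optimization separates.

Integrating the later $z_j$ over cells preserves the constraints and the objective, and spreading mass uniformly within cells reverses this operation. Dividing by the density of $(\ol X(t),\ol S(t))$ gives the program in Step 2. It is bounded, and $q^0$ shows that it is feasible for almost every $\ol s_t$. Only finitely many constraint matrices and objectives occur, so choosing the first optimal basis in a fixed ordering gives an optimizer measurable in $\ol s_t$. Integrating the optimal values gives Step 3. \hfill$\square$

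\end{document}
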